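\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\begin{center}
    \LARGE Dynatomic multiplicities count eigenvalues
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\paragraph{Abstract.}
We give a short proof of Hutz's theorem on the effectivity and the support of dynatomic cycles, valid in every characteristic. We show that each coefficient of a dynatomic cycle is a positive integer times the multiplicity of an eigenvalue of a linear operator. Both parts of the theorem follow from this formula.

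\section{Introduction}

Let $X$ be a non-singular, irreducible, projective variety over an algebraically closed field $K$, and let $\phi:X\to X$ be a morphism. Morton and Silverman conjectured that the dynatomic cycles of $\phi$ are effective \cite[Conjecture 1.1]{MS}. The main theorem of Hutz \cite{Hutz1} asserts this and also lists the formal periods that a given point can have. We give a new proof of the whole statement (Theorem \ref{main}).

To fix notation, let $\Gamma_n\subset X\times X$ be the graph of the iterate $\phi^n$ and let $\Delta$ be the diagonal. The \emph{primitive period} of $P\in X(K)$ is the least $m\geq1$ with $\phi^m(P)=P$, or $\infty$ if there is none.

\begin{defn}
The iterate $\phi^n$ is \emph{non-degenerate} if $\Gamma_n\cap\Delta$ is finite. In that case $a_P(n)$ denotes the intersection multiplicity of $\Gamma_n$ and $\Delta$ at $(P,P)$. Non-degeneracy passes to the divisors of $n$, so with $\mu$ the M\"obius function we may put
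\[
    a_P^{\ast}(n)=\sum_{d\mid n}\mu\left(\frac nd\right)a_P(d),
    \qquad
    \Phi_n^{\ast}(\phi)=\sum_{P}a_P^{\ast}(n)(P).
\]
The zero-cycle $\Phi_n^{\ast}(\phi)$ is the \emph{$n$-th dynatomic cycle}, and $P$ has \emph{formal period} $n$ if $a_P^{\ast}(n)>0$.
\end{defn}

Effectivity was proved for polynomials in one variable by Morton and Patel \cite{MP}, and for curves and for automorphisms of projective space by Morton and Silverman \cite{MS}. Hutz \cite{Hutz1} treats the general case with standard bases, following the coefficients of individual monomials under iteration. Over $\C$, the number $a_P^{\ast}(n)$ is a local Dold index \cite{Dold}. There the restriction on formal periods goes back to \cite{SS,CMY}, and Zhang \cite{Zhang} uses analytic perturbation to prove non-negativity and to decide when the index is positive.

The shortest earlier argument we know of in arbitrary characteristic is Hutz's second one \cite{Hutz2}, which addresses effectivity but not the list of formal periods. It adds a parameter $t$ to each local coordinate of $\phi$, shows that the periodic points form a flat family, and uses that they are simple for general $t$. As written in the arXiv version, this last step needs repair. For the endomorphism $(x+x^2,\,y+x^2+y^2)$ of $\mathbb{P}^2$, the deformed fixed points are given by $x^2+t=y^2=0$ and are never simple.

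Our proof does not deform the map or compute any coefficients. Suppose that $P$ is fixed, and let $A_n$ be the local ring of $\Gamma_n\cap\Delta$ at $(P,P)$. The map $\phi$ acts on $A_n$. If $n\neq0$ in $K$ and $\zeta\in K$ is a primitive $n$-th root of unity, we show that
\begin{equation}\label{intro}
    a_P^{\ast}(n)=n\cdot\dim_K\{h\in A_n \mid h\circ\phi=\zeta h\}.
\end{equation}
The right side is non-negative, and it vanishes unless $\zeta$ is a product of eigenvalues of $d\phi_P$. One subtraction extends the formula to the case $n=0$ in $K$ (Proposition \ref{formula}).

Two known ideas go into (\ref{intro}). The first, usually attributed to Fuller, is to regard a point of period $n$ as an $n$-tuple satisfying cyclically symmetric equations; see Komiya \cite{Komiya} for the equivariant approach to Dold indices. The second is to compare a scheme with its fixed locus by a Koszul complex and cancel a factor $\prod(1-\omega^j)$, as in the Lefschetz--Riemann--Roch and localization theorems of Baum, Fulton and Quart \cite{BFQ,Quart}. Over $\C$, related descriptions of the character of a local algebra appear in \cite{Wall,GM}. We have not found (\ref{intro}), or this approach to dynatomic cycles, in the literature. None of the results just mentioned is used below.

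Section \ref{effectivity} contains the complete proof of the main theorem. In Section \ref{consequences} we draw two more conclusions from the same formula: Hutz's theorem on points of multiplicity one (Corollary \ref{one}), and Zhang's positivity criterion in arbitrary characteristic (Theorem \ref{converse}).

\section{Effectivity of $\Phi_n^{\ast}(\phi)$}\label{effectivity}

Write $b=\dim X$ and let $p\geq0$ be the characteristic of $K$. There are three steps.
\begin{enumerate}
    \item Identify $a_P(n)$ with the dimension of $A_n$ (Lemma \ref{length}).
    \item Express $a_P(1)$, and then $a_P^{\ast}(n)$, in terms of the eigenvalues of $\phi$ on $A_n$ (Propositions \ref{trace} and \ref{formula}).
    \item Compare these eigenvalues with those of $d\phi_P$ (Theorem \ref{main}).
\end{enumerate}
We use two textbook facts \cite[Theorems 16.5, 17.4 and 17.8]{Matsumura}.
\begin{itemize}
    \item In a power series ring in $c$ variables over $K$, any $c$ non-units that generate an ideal of finite codimension form a regular sequence, in any order.
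    \item The Koszul complex of a regular sequence is a free resolution of the quotient by that sequence.
\end{itemize}
Bold letters denote $b$-tuples. An ideal generated by tuples is the ideal generated by their entries.

\subsection{Intersection multiplicity}\label{reduction}
Let $\phi^n$ be non-degenerate and let $P$ have primitive period $m$. For $d\mid n$ we have $a_P(d)=0$ unless $m\mid d$. Hence $a_P^{\ast}(n)=0$ unless $m$ is finite and divides $n$, in which case
\[
    a_P^{\ast}(n)=\sum_{d\mid (n/m)}\mu\left(\frac{n/m}{d}\right)a_P(md).
\]
As in \cite{Hutz1}, we can therefore pass from $(\phi,n)$ to $(\phi^m,n/m)$ and suppose that $P$ is fixed.

Identify the completed local ring of $X$ at $P$ with $K[[\bx]]$. Then $\phi$ is given by a $b$-tuple $f$ of power series without constant term. Put
\[
    I_n=(f^n(\bx)-\bx),\qquad A_n=K[[\bx]]/I_n,\qquad \sigma(h)=h\circ f .
\]
The ideal $I_n$ is generated by the image of $\sigma^n-1$. So it is stable under $\sigma$, and it lies in $I_d$ when $d\mid n$. Thus $\sigma$ acts on $A_n$ with $\sigma^n=1$, and for $d\mid n$ there is a surjection $A_n\to A_d$ commuting with $\sigma$.

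\begin{lem}\label{length}
If $P$ is fixed and $\phi^n$ is non-degenerate, then $a_P(n)=\dim_K A_n$.
\end{lem}

\begin{proof}
By Serre's formula, $a_P(n)$ is the alternating sum of the dimensions of the $\tor$ modules of the graph and the diagonal over $K[[\bx,\by]]$. Resolve the graph by the Koszul complex of $f^n(\bx)-\by$ and set $\by=\bx$. We obtain the Koszul complex of $f^n(\bx)-\bx$. Non-degeneracy makes $A_n$ finite-dimensional, so this sequence is regular and the only homology is $\tor_0=A_n$.
\end{proof}

\subsection{Eigenvalues on the $\tor_0$ module}
In this subsection $f$ is any $b$-tuple in $K[[\bx]]$ without constant term such that $A_n$ is finite-dimensional. The first proposition says that the trace of $\sigma$ on $A_n$, lifted to $\C$, is the multiplicity of the fixed point.

\begin{prop}\label{trace}
Assume $n\neq0$ in $K$, and let $\zeta\in K$ and $\omega\in\C$ be primitive $n$-th roots of unity. If $\zeta^{w_1},\ldots,\zeta^{w_s}$ are the eigenvalues of $\sigma$ on $A_n$, listed with multiplicity, then
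\[
    \omega^{w_1}+\cdots+\omega^{w_s}=\dim_K A_1 .
\]
\end{prop}

\begin{proof}
A $K$-vector space $V$ with an operator $\sigma$ satisfying $\sigma^n=1$ is graded by $\Z/n\Z$, with $V_j=\ker(\sigma-\zeta^j)$ as the part of \emph{weight} $j$. For a finite-dimensional graded space put $\chi(V)=\sum_j\omega^j\dim_K V_j$. This is additive in exact sequences and multiplicative in tensor products. Since $\sigma$ is trivial on $A_1$, we must show that $\chi(A_n)=\chi(A_1)$.

We present $A_n$ and $A_1$ as quotients of one ring by equations of the same weights. Let $S=K[[\bx_0,\ldots,\bx_{n-1}]]$, a power series ring in $nb$ variables with indices read modulo $n$, and let $\sigma$ act on $S$ by $\bx_i\mapsto\bx_{i+1}$. Put
\[
    \bg_i=f(\bx_i)-\bx_{i+1},\qquad
    \bu_j=\sum_{i=0}^{n-1}\zeta^{-ij}\bg_i,\qquad
    \bv_j=\sum_{i=0}^{n-1}\zeta^{-ij}\bx_i .
\]
The entries of $\bu_j$ and of $\bv_j$ have weight $j$. In particular $T=S/(\bu_0)$ is a graded ring. We claim that
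\begin{equation}\label{two}
    T/(\bu_1,\ldots,\bu_{n-1})\cong A_n,
    \qquad
    T/(\bv_1,\ldots,\bv_{n-1})\cong A_1 .
\end{equation}
The matrix $(\zeta^{-ij})$ is invertible, so the first quotient is $S/(\bg_0,\ldots,\bg_{n-1})$. The substitution $\bx_i\mapsto f^i(\bx)$, for $0\leq i<n$, identifies this with $A_n$. The equations $\bv_1=\cdots=\bv_{n-1}=0$ are linearly equivalent to $\bx_0=\cdots=\bx_{n-1}$, and they turn $\bu_0$ into $n(f(\bx_0)-\bx_0)$. So the second quotient is $A_1$. Both isomorphisms commute with $\sigma$.

Each ring in (\ref{two}) is a finite-dimensional quotient of $S$ by $nb$ non-units. Hence $\bu_1,\ldots,\bu_{n-1}$ and $\bv_1,\ldots,\bv_{n-1}$ are both regular sequences in $T$. Their Koszul complexes are graded free resolutions with the same terms $T\otimes_K\bigwedge^tW$, where $W$ has $b$ basis vectors of each weight $1,\ldots,n-1$.

Now compute the graded modules $\tor_t^T(A_n,A_1)$ in two ways. Resolving $A_1$ gives a complex with terms $A_n\otimes_K\bigwedge^tW$, and resolving $A_n$ gives a complex with terms $A_1\otimes_K\bigwedge^tW$. Taking Euler characteristics,
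\[
    \chi(A_n)\,E=\sum_t(-1)^t\chi\bigl(\tor_t^T(A_n,A_1)\bigr)=\chi(A_1)\,E,
\]
where
\[
    E=\sum_t(-1)^t\chi\bigl({\textstyle\bigwedge^t}W\bigr)=\prod_{j=1}^{n-1}(1-\omega^j)^b .
\]
Since $\omega$ is primitive, $E\neq0$, and we may cancel it.
\end{proof}

For arbitrary $n$, write $n=Mq$, where $q$ is the largest power of $p$ dividing $n$ (and $q=1$ if $p=0$). Fix a primitive $M$-th root of unity $\zeta\in K$. Let $\nu(V)$ be the multiplicity of $\zeta$ as a root of the characteristic polynomial of $\sigma$ on $V$, and set
\[
    B_n=\begin{cases}
        A_n & \text{if } q=1,\\
        \ker(A_n\to A_{n/p}) & \text{if } q>1.
    \end{cases}
\]

\begin{prop}\label{formula}
With this notation,
\[
    \sum_{d\mid n}\mu\left(\frac nd\right)\dim_K A_d=M\,\nu(B_n).
\]
\end{prop}

\begin{proof}
On $A_n$ we have $(\sigma^M-1)^q=\sigma^n-1=0$, so the eigenvalues of $\sigma$ can be listed, with multiplicity, as $\zeta^{w_1},\ldots,\zeta^{w_s}$. Let $d\mid M$ and let $\omega\in\C$ be a root of unity of order $M/d$. Apply Proposition \ref{trace} with $f^{dq}$, $M/d$ and $\zeta^{dq}$ in place of $f$, $n$ and $\zeta$. The two algebras are then $A_n$ and $A_{dq}$, and the operator is $\sigma^{dq}$, with eigenvalues $(\zeta^{dq})^{w_1},\ldots,(\zeta^{dq})^{w_s}$ on $A_n$. Hence
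\[
    \omega^{w_1}+\cdots+\omega^{w_s}=\dim_K A_{dq}.
\]
Multiply by $\omega^{-1}$ and sum over all $M$-th roots of unity $\omega\in\C$. On the left, each exponent congruent to $1$ modulo $M$ contributes $M$, and the others contribute $0$. On the right, the roots of unity of order $M/d$ add up to $\mu(M/d)$. Therefore
\begin{equation}\label{count}
    M\,\nu(A_n)=\sum_{d\mid M}\mu\left(\frac Md\right)\dim_K A_{dq}.
\end{equation}
If $q=1$, this is the assertion. If $q>1$, subtracting the identity (\ref{count}) for $n/p$ from the one for $n$ gives
\[
    M\,\nu(B_n)=\sum_{d\mid M}\mu\left(\frac Md\right)\bigl(\dim_K A_{dq}-\dim_K A_{dq/p}\bigr).
\]
This is the required sum, because $\mu$ is multiplicative, $\mu(p)=-1$, and $\mu$ vanishes on multiples of $p^2$.
\end{proof}

\begin{exmp}
Let $p\neq2$ and $f(x)=-x+x^2$. Then $f^2(x)-x=-2x^3+x^4$, so $A_2=K[x]/(x^3)$, on which $\sigma$ has eigenvalues $1,-1,1$. Their sum, taken in $\C$, is $1=a_P(1)$. The eigenvalue $-1$ occurs once, and $a_P^{\ast}(2)=2$.
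\end{exmp}

\subsection{Proof of effectivity}

\begin{thm}[Hutz \cite{Hutz1}]\label{main}
Let $\phi:X\to X$ be a morphism of a non-singular, irreducible, projective variety over an algebraically closed field $K$ of characteristic $p\geq0$, and let $P\in X(K)$ have primitive period $m\leq\infty$. When $m$ is finite, let $\lambda_1,\ldots,\lambda_l$ be the distinct eigenvalues of $d\phi^m_P$ on the cotangent space at $P$, and let $r_i$ be the multiplicative order of $\lambda_i$, with $r_i=\infty$ if $\lambda_i$ is not a root of unity. Suppose that $\phi^n$ is non-degenerate.
\begin{enumerate}
    \item We have $a_P^{\ast}(n)\geq0$.
    \item If $a_P^{\ast}(n)\geq1$, then one of the following holds:
    \begin{enumerate}
        \item $n=m$;
        \item $n=m\lcm(r_{i_1},\ldots,r_{i_k})$ with $1\leq k\leq l$;
        \item $n=m\lcm(r_{i_1},\ldots,r_{i_k})\,p^e$ with $1\leq k\leq l$ and $e\geq1$.
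    \end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By Section \ref{reduction} we may take $m=1$. Lemma \ref{length} and Proposition \ref{formula} give
\begin{equation}\label{final}
    a_P^{\ast}(n)=M\,\nu(B_n),
\end{equation}
which proves (1).

For (2), suppose that $n>1$ and that $\zeta$ is an eigenvalue of $\sigma$ on $B_n$. Then $\zeta$ is an eigenvalue on the maximal ideal $\mm$ of $A_n$. Indeed, if $q>1$ then $B_n\subseteq\mm$, and if $q=1$ then $\zeta\neq1$, while $\sigma$ is trivial on $A_n/\mm$. As $\mm$ is nilpotent, $\zeta$ is an eigenvalue on $\mm^t/\mm^{t+1}$ for some $t\geq1$. This space is a quotient of $(\mm/\mm^2)^{\otimes t}$, so $\zeta$ is a product of $t$ eigenvalues of $\sigma$ on $\mm/\mm^2$.

These factors are among the $\lambda_i$, because $\mm/\mm^2$ is a quotient of the cotangent space at $P$. Call the distinct ones $\lambda_{i_1},\ldots,\lambda_{i_k}$, so that $k\geq1$. Like all eigenvalues of $\sigma$ on $A_n$, they are $M$-th roots of unity, and the group they generate contains $\zeta$. Hence $\lcm(r_{i_1},\ldots,r_{i_k})=M$, and $n=Mq$ has the form (b) or (c).
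\end{proof}

\section{Consequences}\label{consequences}

We keep the notation of Theorem \ref{main}, with $m$ finite and $\phi^n$ non-degenerate.

\subsection{Formal periodic points of multiplicity one}
The second assertion below is \cite[Theorem 3.1]{Hutz1}. Over $\C$, the first is a case of Dold's congruences \cite{Dold}.

\begin{cor}\label{one}
If $m\mid n$, then every divisor of $n/m$ that is non-zero in $K$ divides $a_P^{\ast}(n)$. In particular, if $n\neq0$ in $K$ and $a_P^{\ast}(n)=1$, then $P$ has primitive period $n$.
\end{cor}

\begin{proof}
Apply (\ref{final}) to $\phi^m$ and $n/m$. For the second assertion, recall that $a_P^{\ast}(n)\neq0$ forces $m\mid n$.
\end{proof}

\subsection{Formal periods that must occur}
Every $n$ of the form (b) in Theorem \ref{main} is in fact a formal period of $P$. For holomorphic maps this is the main theorem of \cite{Zhang}, and in characteristic zero it is remarked in \cite{Hutz1}.

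\begin{thm}\label{converse}
If $n=m\lcm(r_{i_1},\ldots,r_{i_k})$ with $r_{i_1},\ldots,r_{i_k}$ finite, then $a_P^{\ast}(n)\geq n/m$.
\end{thm}

\begin{proof}
Take $m=1$. The order of a root of unity in $K$ is not divisible by $p$, so $n\neq0$ in $K$. We use the notation of the proof of Proposition \ref{trace}. By (\ref{final}), it suffices to find a non-zero element of weight $1$ in $A_n=S/(\bu_0,\ldots,\bu_{n-1})$.

We first eliminate the equations that have linear terms. If $L$ is the Jacobian matrix of $f$ at the origin, then the linear part of $\bu_j$ is $(L-\zeta^j)\bv_j$. Put $c_j=\dim_K\ker(L-\zeta^j)$. After an invertible $K$-linear change of the entries of $\bu_j$, we may assume that $c_j$ of them have no linear term and that the other $b-c_j$ have independent linear terms. Take these $b-c_j$ entries together with $c_j$ suitable entries of $\bv_j$, for every $j$, as new coordinates on $S$. This gives a graded presentation
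\[
    A_n\cong K[[y_1,\ldots,y_c]]/(z_1,\ldots,z_c),
\]
in which exactly $c_j$ of the variables have weight $j$, and each $z_t$ has the same weight as $y_t$ and vanishes to order at least $2$.

The eigenvalues $\lambda_{i_1},\ldots,\lambda_{i_k}$ generate the group of $n$-th roots of unity, so the weights of the $y_t$ generate $\Z/n\Z$. Hence there are monomials of weight $1$. Let $F$ be one of least degree $\delta$, and suppose that $F=\sum h_tz_t$. Taking components of weight $1$, we may assume that each $h_ty_t$ has weight $1$. Then $h_ty_t$ vanishes to order at least $\delta$, so $h_tz_t$ vanishes to order at least $\delta+1$. This contradicts $\deg F=\delta$. Thus $F\neq0$ in $A_n$.
\end{proof}

\end{document}
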